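\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\sW}{\mathsf W}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}

\title{Higher Curved Casimir Operators and the Action of the Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
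We show that every element of the center $\cZ$ of the universal enveloping algebra has a curved analog on arbitrary parabolic geometries. These operators satisfy an optimal bound on the order and act on irreducible bundles by the infinitesimal character. For simple Lie algebras we then decide whether curved analogs can be chosen to form an action of the algebra $\cZ$. If the Hasse diagram is a chain, such an action exists on all geometries of the given type. Otherwise, a regular normal geometry admits such an action only if it is locally flat, even if polynomial curvature corrections are allowed. In particular, the center acts on all conformal manifolds of odd dimension, and only on conformally flat ones in even dimensions $\geq4$.
\end{abstract}

\noindent\emph{Key words:} parabolic geometry; Casimir operator; infinitesimal character; semi-holonomic Verma module; BGG sequence; Schubert calculus

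\section{Introduction}\label{1}

Let $P$ be a parabolic subgroup of a real semisimple Lie group $G$, let $\fg$ be the complexified Lie algebra of $G$, and let $\cZ$ be the center of $U(\fg)$. The algebra $\cZ$ acts by invariant differential operators on the sections of every homogeneous vector bundle over $G/P$. The resulting decomposition by infinitesimal characters underlies the translation principle and the Bernstein--Gelfand--Gelfand (BGG) resolutions.

On a curved parabolic geometry of type $(G,P)$ there is no action of $\fg$. Nevertheless, \v Cap and Sou\v cek \cite{CS} proved that the quadratic Casimir element has a natural curved analog, which has order at most one and acts by the expected scalar on irreducible bundles. For projective Cartan connections, an operator of this kind occurs in work of Hansoul \cite{Ha}. The curved Casimir has been used to construct invariant operators \cite{CGS}, and it has a relative version \cite{CS2}. It yields splitting operators when certain eigenvalues are distinct, which is a stronger condition than distinctness of infinitesimal characters. Another approach to curved splitting operators uses semi-holonomic Verma modules, see \cite{ES} and the recent accounts \cite{SS,SS2}. We are not aware of an earlier treatment of the full center on curved geometries.

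Our first result, Theorem~\ref{thm1}, extends the main theorem of \cite{CS} to all of $\cZ$. To each $z\in\cZ$ we associate a natural operator $\cC_z$, which acts on irreducible bundles by the infinitesimal character. Its maximal order is the same as on the homogeneous model. It follows that splitting operators exist whenever the infinitesimal characters are distinct.

The map $z\mapsto\cC_z$ is only linear. The main part of this article deals with the question of whether it can be corrected to an action of the algebra $\cZ$. For simple $\fg$, the answer depends on the Hasse diagram of $P$. This diagram is a chain for projective, contact projective and odd dimensional conformal structures, and for the two maximal parabolics in $G_2$. In these cases, Theorem~\ref{thm2} provides a natural action of $\cZ$ without any condition on the curvature. It is defined on all bundles whose inducing representation is completely reducible under the Levi factor.

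For all other types with simple $\fg$, the opposite holds. By Theorem~\ref{thm3}, there is one natural bundle on which commuting curved analogs of the elements of $\cZ$ can exist only if the geometry, assumed to be regular and normal, is locally flat. This is a statement about each individual geometry, and it allows arbitrary polynomial curvature corrections which preserve natural subbundles. It applies, for example, to even dimensional conformal, CR and quaternionic structures. Together, the two theorems settle the question for regular normal geometries with simple $\fg$. For these other types we do not discuss geometries which fail to be regular or normal.

The proof of Theorem~\ref{thm3} shows that commuting operators would turn certain squares in a curved BGG sequence into complexes. We then identify a structure constant of Schubert calculus as an obstruction to this. Here we build on the description of the square of the BGG differential by Calderbank and Diemer \cite{CD}, and on Kostant's link between Lie algebra homology and Schubert cells \cite{Ko2}.

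\section{Higher curved Casimir operators}\label{2}

\subsection{Conventions}\label{2.1}

We write $\fg$ and $\fp$ for the \emph{complexified} Lie algebras of $G$ and $P\neq G$. We assume that $G$ acts on $\fg$ by inner automorphisms, which holds if $G$ is connected. Representations of $P$ and $\fp$ are complex and finite dimensional.

Let $\fg=\fg_{-k}\oplus\dots\oplus\fg_k=\fg_-\oplus\fg_0\oplus\fp_+$ be the grading determined by $\fp$, with grading element $E$. Choose a Cartan subalgebra $\mathfrak h\subset\fg_0$ and a Borel subalgebra $\fb$ with $\mathfrak h\subset\fb\subset\fp$. Let $\Delta$ be the root system and $\rho$ the half sum of the positive roots. Let $\sW_0\subset\sW$ be the Weyl groups of $\fg_0$ and $\fg$, and put $x\cdot\la=x(\la+\rho)-\rho$. The \emph{Hasse diagram} $\sW^\fp$ consists of those $x\in\sW$ for which $\Phi_x=\{\al>0:x^{-1}\al<0\}$ is contained in $\Delta(\fp_+)$. It is ordered by the Bruhat order.

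We denote by $F(\la)$ the irreducible $\fp$-module of highest weight $\la$. For a $\fp$-module $W$ we put $N(W)=U(\fg)\otimes_{U(\fp)}W$. The generalized Verma module $N(\la)=N(F(\la))$ has a unique simple quotient $L(\la)$. Its infinitesimal character is $\chi_\la(z)=f_z(\la+\rho)$, where $z\mapsto f_z$ is the Harish-Chandra isomorphism onto the $\sW$-invariant polynomials. We refer to \cite{Hu} for standard facts on the categories $\mathcal O$ and $\mathcal O^\fp$.

For a parabolic geometry $(\cG\to M,\omega)$ of type $(G,P)$, we put $WM=\cG\times_PW$ and $\zeta_X=\omega^{-1}(X)$ for $X\in\fg$. The curvature function $\kappa$ is characterized by
\[
[\zeta_X,\zeta_Y]=\zeta_{[X,Y]}-\zeta_{\kappa(X,Y)},
\]
and $\kappa(X,Y)=0$ for $X\in\fp$. See \cite{CSl} for background.

\subsection{Semi-holonomic Verma modules}\label{2.2}

The following formalism goes back to Baston, see \cite{ES} and the appendix of \cite{CD}. Let $\bar U$ be the quotient of the tensor algebra $T(\fg)$ by the relations $XY-YX=[X,Y]$ for $X\in\fp$ and $Y\in\fg$. The usual proof of the Poincar\'e--Birkhoff--Witt (PBW) theorem gives $\bar U\cong T(\fg_-)\otimes U(\fp)$. Hence
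\[
\bar N(W)=\bar U\otimes_{U(\fp)}W\cong T(\fg_-)\otimes W
\]
is an exact functor of $W$. Comparing eigenvalues of $E$, we see that
\begin{equation}\label{tri}
\End\bar N(\la)=\mathbb C,\qquad
\Hom(\bar N(\la),\bar N(\mu))=0\ \text{ unless $\la=\mu$ or }(\mu-\la)(E)\in\mathbb Z_{>0}.
\end{equation}
A homomorphism $\bar N(W')\to\bar N(W)$ induces a homomorphism $N(W')\to N(W)$, which we call its \emph{flat limit}.

Via the fields $\zeta_X$, the algebra $\bar U$ acts on $C^\infty(\cG)$. A section of $W^*M$ is a $P$-equivariant map $W\to C^\infty(\cG)$, and this extends to $\bar N(W)$. Thus a $P$-equivariant homomorphism $\bar N(W')\to\bar N(W)$ defines a natural differential operator $\Gamma(W^*M)\to\Gamma(W'^*M)$ on all geometries. Such operators are called \emph{strongly invariant}. On $G/P$ they depend only on the flat limit.

An endomorphism of $\bar N(W)$ which commutes with all $\fp$-automorphisms of $W$ is automatically $P$-equivariant. Indeed, complex parabolic subgroups are connected, so for $g\in P$ we have $\operatorname{Ad}(g)=\prod\exp(\operatorname{ad}A_i)$ with $A_i\in\fp$. Then $g$ acts on $\bar N(W)$ as $\prod\exp(A_i)\circ\bar N(\tau)$ for a $\fp$-automorphism $\tau$ of $W$.

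\subsection{Curved analogs of all central elements}\label{2.3}

An element $z\in\cZ$ is a bi-invariant differential operator on $G$, so it acts on sections of homogeneous bundles. We call this the \emph{standard action}. It agrees with the action on the induced representation up to the antipode, which is an automorphism of $\cZ$ fixing the quadratic Casimir element $z_2$.

By the PBW theorem, $z$ is the image of a unique sum $q=\sum q_i$ of $G$-invariant symmetric tensors $q_i\in\otimes^i\fg$. Let $\bar z$ be the image of $q$ in $\bar U$. Since $\bar z$ is $P$-invariant, $u\otimes w\mapsto u\bar z\otimes w$ is an endomorphism of $\bar N(W)$. We denote the corresponding operator by $\cC_z$. In terms of the fundamental derivative $D$, it is given by $\cC_z=\sum_i\langle q_i,D^i\rangle$, so $\cC_{z_2}$ is the operator of \cite{CS}.

\begin{theorem}\label{thm1}
On every parabolic geometry of type $(G,P)$, the strongly invariant operators $\cC_z$, $z\in\cZ$, have the following properties.
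\begin{enumerate}
\item[(1)] They commute with all bundle maps induced by homomorphisms of $P$-modules, and on $G/P$ they give the standard action.
\item[(2)] If $W$ is irreducible of highest weight $\la$, then $\cC_z$ acts on $\Gamma(W^*M)$ by the scalar $\chi_\la(z)$.
\item[(3)] Let $r(z)$ be the maximal order of the standard action of $z$ on all homogeneous bundles. Then $\cC_z$ has order at most $r(z)$. If $z$ has degree $d$, then $r(z)\leq kd/(k+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) holds by construction. By \eqref{tri}, $\bar z$ acts on $\bar N(\la)$ by a scalar, which can be read off from the flat limit. This proves (2).

Since the finite dimensional representations of $P$ separate $U(\fp)$, the number $r(z)$ is the least $r$ with $z\in U_{\leq r}(\fg_-)U(\fp)$. By the PBW theorem, symmetrization maps $S^{\leq r}(\fg_-)S(\fp)$ bijectively onto this space. So each monomial in $q$ has at most $r(z)$ factors from $\fg_-$. In $\bar U$ we may move factors from $\fp$ to the right without increasing this number, and there they act algebraically. This bounds the order of $\cC_z$. Finally, $q$ is annihilated by $E$. If one of its monomials has $a$ factors from $\fg_-$ and $b$ factors from $\fp_+$, then $a\leq kb$ and $a+b\leq d$, so $a\leq kd/(k+1)$.
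\end{proof}

\subsection{Splitting operators}\label{2.4}

\begin{proposition}\label{prop1}
There is a decomposition $\bar N(W)=\bigoplus_\chi\bar N(W)_\chi$ into exact functors of the $\fp$-module $W$, whose flat limit is the decomposition by generalized infinitesimal characters. For $W=F(\la)$, the only nonzero summand is the one with $\chi=\chi_\la$.
\end{proposition}

\begin{proof}
Any $W$ splits functorially according to the classes $\Lambda\in\mathfrak h^*/\mathbb Z\Delta$ of its generalized weights, so we may fix $\Lambda$. There are only countably many characters $\chi_\la$ with $\la\in\Lambda$. Hence they are separated by a generic linear combination $z_\Lambda$ of generators of $\cZ$. By Theorem~\ref{thm1}, the product of the factors $\bar z_\Lambda-\chi_\la(z_\Lambda)$ over a composition series of $W$ annihilates $\bar N(W)$. We take for $\bar N(W)_\chi$ the generalized eigenspace of $\bar z_\Lambda$ with eigenvalue $\chi(z_\Lambda)$ if $\chi$ is one of these characters, and zero otherwise.
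\end{proof}

\begin{corollary}\label{cor1}
Let $W'\subset W$ be representations of $P$ such that $\chi_\la\neq\chi_\mu$ for all composition factors $F(\la)$ of $W'$ and $F(\mu)$ of $W/W'$. Then the projection $\Gamma(W^*M)\to\Gamma(W'^*M)$ has a strongly invariant right inverse.
\end{corollary}

\begin{proof}
The projection onto the summands for the characters of $W'$ is a retraction of $\bar N(W)$ onto $\bar N(W')$.
\end{proof}

This goes beyond the criterion in \cite[Section~3.5]{CS}. For instance, consider the conformal tractor bundle $\mathcal E^{(AB)_0}[w]$ in dimension $2m\geq6$ with $3w=-2m-2$. By \cite[Section~3.1]{CGS}, its top slot shares its Casimir eigenvalue with exactly one other slot. The two $\rho$-shifted weights are $(w+m+2,m-1,m-2,\dots,0)$ and $(w+m-1,m,m-2,\dots,0)$. These are not conjugate, so a splitting operator exists.

\section{An action of the center}\label{3}

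From now on $\fg$ is simple, and all representations are completely reducible over $\fg_0$.

\subsection{Linear types}\label{3.1}

We say that $(G,P)$ is of \emph{linear type} if $\sW^\fp$ has exactly one element of each length $0,\dots,\dim\fp_+$. This happens precisely for the maximal parabolics with complex flag manifold $A_n/P_1$, $B_n/P_1$, $C_n/P_1$, $G_2/P_1$ or $G_2/P_2$, up to isomorphism of Dynkin diagrams.

A \emph{block} is the set of all highest weights of $\fp$-modules with a given class $\Lambda\in\mathfrak h^*/\mathbb Z\Delta$ and a given character $\chi$. The following description is known, compare \cite{BN}. We include a uniform proof.

\begin{lemma}\label{lem1}
Suppose that $(G,P)$ is of linear type.
\begin{enumerate}
\item[(1)] A regular block can be numbered as $\la_0,\dots,\la_n$ in such a way that $(\la_{j-1}-\la_j)(E)\in\mathbb Z_{>0}$ and $[N(\la_j)]=[L(\la_j)]+[L(\la_{j+1})]$, where the last term is absent for $j=n$. Either $\la_0$ is dominant integral, or $n\leq2$.
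\item[(2)] In a singular block, all $N(\la)$ are simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_\Lambda$ be the integral root system of $\Lambda$ and $\sW_\Lambda\supset\sW_0$ its Weyl group. The elements $E$ and $s_\beta E$ with $\beta\in\Delta(\fp_+)$ are distinct, so by counting they exhaust $\sW E$. Moreover, $s_\beta E\in\sW_\Lambda E$ holds if and only if $s_\beta\in\sW_\Lambda$, that is, if and only if $\beta\in\Delta_\Lambda$. Put $n=|\Delta_\Lambda\cap\Delta(\fp_+)|$. Then $\sW_0\backslash\sW_\Lambda$ has $n+1$ shortest representatives $x_0,\dots,x_n$, where $x_j$ has length $j$ in $\sW_\Lambda$. A regular block consists of the weights $\la_j=x_j\cdot\la_0$, and $\la_{j-1}-\la_j$ is a positive integral multiple of a root of $\fp_+$.

Let $N(\la_j)^i$ be the Jantzen filtration, so $N(\la_j)^1$ is the maximal submodule. Jantzen's sum formula \cite{Ja} reads
\[
\sum_{i>0}[N(\la_j)^i]=\sum_\beta\varepsilon(s_\beta\cdot\la_j).
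\]
Here $\beta$ runs through the $n-j$ roots of $\fp_+$ with $\langle\la_j+\rho,\beta^\vee\rangle\in\mathbb Z_{>0}$, and $\varepsilon(u\cdot\la_l)=\det(u)[N(\la_l)]$ for $u\in\sW_0$. The cosets $\sW_0s_\beta x_j$ are distinct, and evaluation on $E$ shows that they are of the form $\sW_0x_l$ with $l>j$. So the right hand side is $\sum_{l>j}(-1)^{l-j-1}[N(\la_l)]$. By descending induction this equals $[L(\la_{j+1})]$, which gives the composition factors.

If $\Lambda$ is not integral and $n>0$, then $n$ counts the positive coroots whose coefficient at the crossed node is a nonzero multiple of a fixed integer $m\geq2$. In the five cases there are at most two such coroots.

For (2), each $N(\la)$ in a singular block is obtained from some regular $N(\la_j)$ by translation onto at least one wall, say that of the simple reflection $s$ of $\sW_\Lambda$. This kills $L(\la_i)$ unless $x_is<x_i$, that is, unless $x_is=x_{i-1}$. This cannot hold for both $i=j$ and $i=j+1$.
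\end{proof}

\subsection{Projective semi-holonomic modules}\label{3.2}

Assume linear type and fix a regular block. For $W$ with weights in $\Lambda$, write $B(W)=\bar N(W)_\chi$. Put $\bar N_j=\bar N(\la_j)$, and define $N_j$ and $L_j$ likewise. The eigenspaces of $E$ for the eigenvalues in $\la_0(E)+\mathbb Z_{>0}$ form a submodule of $W$ on which $B$ vanishes. Factoring it out is an exact functor, so we may restrict to \emph{truncated} modules, in which these eigenvalues do not occur.

The filtration of $W$ by eigenvalues of $E$ gives a filtration $B^0\subset\dots\subset B^n=B$ with \emph{layers}
\[
B^j(W)/B^{j-1}(W)=\bar N_j\otimes W_j,\qquad W_j=\Hom_{\fg_0}(F(\la_j),W).
\]
By \eqref{tri}, any homomorphism $B(W)\to B(W')$ preserves this filtration. On the layers it is given by linear maps $W_j\to W_j'$, which depend only on the flat limit.

Let $Q_j$ be the truncation of $U(\fp)\otimes_{U(\fg_0)}F(\la_j)$, so that $W_j=\Hom_\fp(Q_j,W)$. On truncated $\bar U$-modules which are semisimple over $\fg_0$, the module $\bar N(Q_j)$ represents the exact functor $\Hom_{\fg_0}(F(\la_j),\,\cdot\,)$. So $B(Q_j)$ is projective, and every endomorphism of its flat limit lifts.

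That flat limit has the projective cover $\Pi_j$ of $L_j$ in $\mathcal O^\fp$ as a direct summand. By Lemma~\ref{lem1} and BGG reciprocity, $\Pi_0=N_0$, while for $j>0$ the module $\Pi_j$ has the two layers $N_{j-1}$ and $N_j$. Idempotents lift along surjections of finite dimensional algebras. We thus obtain direct summands $\bar\Pi_j\subset B(Q_j)$ with $\bar\Pi_0=\bar N_0$ and exact sequences
\[
0\to\bar N_{j-1}\to\bar\Pi_j\to\bar N_j\to0\qquad(j>0).
\]
The compositions $d:\bar\Pi_{j-1}\to\bar N_{j-1}\to\bar\Pi_j$ make $\bar\Pi_0\to\dots\to\bar\Pi_n$ a projective resolution of $\bar N_n$.

\begin{lemma}\label{lem2}
There are homomorphisms $u_j:Q_{j-1}\to Q_j$ and $\theta_j:\bar\Pi_j\to B(Q_j)$ such that
\begin{enumerate}
\item[(a)] $u_{j+1}u_j=0$;
\item[(b)] $\theta_j$ induces an isomorphism on the top layer $\bar N_j$;
\item[(c)] $\theta_jd-B(u_j)\theta_{j-1}$ vanishes for $j<n$, and has values in $B^0(Q_n)$ for $j=n$.
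\end{enumerate}
\end{lemma}

\begin{proof}
First let $\la_0$ be dominant integral, and put $V=L(\la_0)$. Take the BGG resolution of $V$ for the opposite parabolic, restrict it to $\fp$, twist by $\Lambda^n(\fg/\fp)$ and truncate. The result is an exact sequence
\[
0\to Q_0\xrightarrow{u_1}\dots\xrightarrow{u_n}Q_n\to\Lambda^n(\fg/\fp)\otimes V\to0.
\]
By Kostant's theorem \cite{Ko1}, which is recalled in Section~\ref{4.2}, the functor $B$ sends the last term to $\bar N_n$. So $B(Q_\bullet)$ is a second projective resolution of $\bar N_n$. Let $\theta$ be a chain map over the identity. Then (a) and (c) hold. The flat limit of $\theta$ is a homotopy equivalence, and $\Hom(\Pi_\bullet,L_j)$ is nonzero exactly in position $j$. Hence some map $N(Q_j)_\chi\to L_j$ has nonzero composition with $\theta_j$. Such a map vanishes on all lower layers, so (b) follows.

Otherwise $n\leq2$, and we let $\theta_j$ be the inclusion. Then $\theta_jd$ factors through a map $\bar N_{j-1}\to B^{j-1}(Q_j)$. On the layer $j-1$, this map is given by an element $u_j\in(Q_j)_{j-1}$. The difference in (c) then has values in $B^{j-2}(Q_j)$, which proves (c).

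To prove (a), we pass to flat limits. For a module $Y$ with layers $N_i\otimes Y_i$, we have $\Hom(Y,N_i^\vee)=Y_i^*$, where $N_i^\vee$ is the dual of $N_i$ in $\mathcal O^\fp$. The maps $N_{i-1}^\vee\to L_i\to N_i^\vee$ form a complex, so they induce natural maps $b:Y_i\to Y_{i-1}$ with $b^2=0$. For $Y=\Pi_j$ and $i=j$ this map is nonzero, because $\Pi_j\to L_j$ lifts to $N_{j-1}^\vee$. By naturality with respect to $\theta_j$, the element $b(\mathrm{id}_{Q_j})$ is a nonzero multiple of $u_j$. Hence $b:W_j\to W_{j-1}$ is a nonzero multiple of $f\mapsto fu_j$, and (a) follows.
\end{proof}

\subsection{Construction of the action}\label{3.3}

\begin{theorem}\label{thm2}
Let $(G,P)$ be of linear type. For all $z\in\cZ$ and all representations $W$ of $P$ which are completely reducible over $\fg_0$, there are strongly invariant operators $\tilde\cC_z$ on $\Gamma(W^*M)$ with properties (1) and (2) of Theorem~\ref{thm1}, such that $z\mapsto\tilde\cC_z$ is a homomorphism of algebras on every parabolic geometry of type $(G,P)$.
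\end{theorem}

\begin{proof}
By Section~\ref{2.2} and Proposition~\ref{prop1}, it suffices to construct for each block a functorial action of $\cZ$ on $\bar N(W)_\chi$ with the correct flat limit. In a singular block, the $N(\la)$ are projective by Lemma~\ref{lem1} and reciprocity. So $z$ acts on $N(W)_\chi$ by the scalar $\chi(z)$, and we use the same scalar on $\bar N(W)_\chi$.

Consider a regular block. For $j>0$ we have $\dim\End\Pi_j=[\Pi_j:L_j]=2$, so this algebra is spanned by the identity and a nilpotent element. Lift the latter to an endomorphism $\xi_j$ of $\bar\Pi_j$. It vanishes on both layers, so
\[
\xi_jd=0,\qquad\im\xi_j\subset\im d,\qquad\xi_j^2=0.
\]
Thus $\End\Pi_j$ lifts to a subalgebra of $\End\bar\Pi_j$. In particular, the action of $\cZ$ on $\Pi_j$ lifts to an action on $\bar\Pi_j$, in which $z-\chi(z)$ acts by a multiple of $\xi_j$. On $\bar\Pi_0$ we let $\cZ$ act by $\chi$. We claim that these actions descend along the natural map
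\[
\Theta:\bigoplus_j\bar\Pi_j\otimes W_j\to B(W),\qquad p\otimes f\mapsto B(f)\theta_j(p).
\]
This map is surjective by (b) and induction on the layers.

Let $R$ be the span of $\bar\Pi_0\otimes W_0$ and of all elements $dp\otimes f-p\otimes fu_j$ with $p\in\bar\Pi_{j-1}$ and $f\in W_j$. By (c), we have $\Theta(R)\subset B^0(W)$. Filter the quotient of the source of $\Theta$ by $R$, using the images of the partial sums $\bigoplus_{i\leq j}$. For $j>0$, the $j$th subquotient is a quotient of $\bar N_j\otimes W_j$. By (b), $\Theta$ maps it isomorphically onto the $j$th layer of $B(W)$. Therefore $\ker\Theta\subset R$.

Let $\xi_j$ act by zero on all summands but the $j$th. Then $\xi_n(R)=0$. For $j<n$, the space $\xi_j(R)$ is spanned by elements $dp'\otimes fu_{j+1}$ with $f\in W_{j+1}$. By (c) and (a),
\[
\Theta(dp'\otimes fu_{j+1})=B(fu_{j+1}u_j)\theta_{j-1}(p')=0.
\]
So each $\xi_j$ preserves $\ker\Theta$, and the action descends. It is functorial because $\Theta$ is natural and surjective. Its flat limit is the standard action, because the flat limit of $\Theta$ is a surjection of $\fg$-modules.
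\end{proof}

\section{Commutativity and the BGG machinery}\label{4}

\subsection{Operators of polynomial type}\label{4.1}

To exclude all curvature corrections, we need a class of operators which is larger than the strongly invariant ones. Fix a regular geometry, so all homogeneous components of $\kappa$ have positive homogeneity. Let $\cR_+\subset C^\infty(\cG)$ be the non-unital algebra generated by the components of $\kappa$ and their iterated derivatives along the $\zeta_X$. By equivariance of $\kappa$, derivatives along $\fg_-$ suffice. So $\zeta_E$ acts diagonalizably on $\cR_+$ with negative eigenvalues, and the sum $\cR=\mathbb C\oplus\cR_+$ is direct.

Let $\cD$ be the algebra of operators generated by $\cR$ and the $\zeta_X$. The PBW monomials form a basis of $\cD$ over $\cR$, and $I=\cR_+\cD$ is an ideal with $\cD/I=U(\fg)$. Put
\[
\hat N(W)=\cD\otimes_{U(\fp)}W\cong\cR\otimes U(\fg_-)\otimes W.
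\]
Both \eqref{tri} and Proposition~\ref{prop1} hold for $\hat N$, with the same proofs.

\medskip\noindent
\textbf{Definition.} An operator $\Gamma(W^*M)\to\Gamma(W'^*M)$ is \emph{of polynomial type} if it acts on equivariant functions by a matrix with entries in $\cD$.
\medskip

This includes all linear operators built from fundamental derivatives, the curvature, tensor products and natural bundle maps. Jets of sections can be prescribed freely, so an element of $\hat N(W)$ which is annihilated by all sections is zero. Hence operators of polynomial type correspond bijectively to $P$-equivariant homomorphisms $A:\hat N(W')\to\hat N(W)$. Reduction modulo $I$ gives the flat limit $A_0$.

The space $\fc=\cR_+/\cR_+^2$ is a $\fg$-module, and $I\hat N(W)/I^2\hat N(W)=\fc\otimes N(W)$. If $A_0=0$, then $A$ induces a $\fg$-homomorphism
\[
A_1:N(W')\to\fc\otimes N(W),
\]
its \emph{linearization}. We have $(AA')_1=A_1A_0'$ if $A_0=0$, and $(AA')_1=(1\otimes A_0)A_1'$ if $A'_0=0$.

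\begin{lemma}\label{lem3}
Let $\vartheta$ be the highest root. If the geometry is regular, normal and not flat, then $\fc^*$ contains a lowest weight vector of weight $-v\cdot\vartheta$ for some $v\in\sW^\fp$ of length two.
\end{lemma}

\begin{proof}
Let $H$ be the span of the values of the lowest homogeneous component of $\kappa$ which does not vanish identically. The top eigenspace of $E$ in $\fc$ is $H^*$. So $H$ embeds in $\fc^*$ as a $\fg_0$-submodule annihilated by $\fg_-$. By normality and the Bianchi identity, $H$ consists of harmonic elements, see \cite[Section~3.1.12]{CSl}. By Kostant's theorem, it is a sum of modules $F(v\cdot\vartheta)^*$ with $\ell(v)=2$.
\end{proof}

\subsection{BGG sequences}\label{4.2}

Let $V$ be the irreducible $\fg$-module with dominant highest weight $\la\in\mathbb Z\Delta$, and put $\chi=\chi_\la$. For $y\in\sW^\fp$ we now write $N_y$, $\hat N_y$ and $L_y$ for the modules of highest weight $y\cdot\la$. Kostant's theorem \cite{Ko1} says that the components of $\Lambda^p(\fg/\fp)\otimes V$ with character $\chi$ are the $F(y\cdot\la)$ with $\ell(y)=p$. The weight $y\cdot\la$ has multiplicity one in $\Lambda^*(\fg/\fp)\otimes V$. Moreover, the direct sum of these components is a subquotient $\fp$-module, dual to $H_p(\fp_+,V^*)$.

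Let $\hat K_p=\hat N(\Lambda^p(\fg/\fp)\otimes V)$, and let $e$ be the projection onto its $\chi$-component. By exactness, $e\hat K_p\cong\bigoplus_{\ell(y)=p}\hat N_y$. The covariant exterior derivative on forms with values in the tractor bundle $V^*M$ defines a homomorphism $\delta:\hat K_{p+1}\to\hat K_p$, and $\delta^2$ corresponds to the wedge product with $\kappa$. As in \cite{CSS,CD,CS}, we obtain a curved BGG sequence $\partial=e\delta e$, with components $\partial_{y,y'}:\hat N_{y'}\to\hat N_y$. In the identity
\[
\partial^2=e\delta^2e-\bigl(e\delta(1-e)\bigr)\bigl((1-e)\delta e\bigr),
\]
both factors of the last term have zero flat limit. Hence
\begin{equation}\label{dd}
(\partial^2)_1=(e\delta^2e)_1.
\end{equation}

The flat limit of $\partial$ is the BGG resolution of $V$. By \cite{Le,RC}, its component for $y<y'$ is a nonzero multiple of the standard homomorphism, and all other components vanish. For $y<y'$ and $\ell(y')=\ell(y)+1$ the standard homomorphism is nonzero. It spans $\Hom(N_{y'},N_y)$, because $L_{y'}$ has multiplicity one in the ordinary Verma module of highest weight $y\cdot\la$. Finally, by \cite{Le}, a standard homomorphism $N_{y'}\to N_y$ can vanish only if $sy\leq y'$ for a simple reflection $s\in\sW_0$. So it is nonzero if the Bruhat interval $[y,y']$ of $\sW$ is contained in $\sW^\fp$.

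\subsection{Schubert classes}\label{4.3}

Let $X=G^c/P^c$ be the complex flag manifold of $(\fg,\fp)$, with base point $o$, and let $K\subset G^c$ be a compact real form adapted to $\mathfrak h$. The module $J(W)=N(W)^*$ consists of the infinite jets at $o$ of holomorphic sections of the homogeneous bundle with fiber $W^*$. Let $\mathcal E_y$ be the bundle corresponding to $J_y=N_y^*$. The module $J_y$ has a unique line of lowest weight vectors. We denote by $S_y$ the submodule which it generates.

Transposing flat limits, we obtain holomorphic invariant operators $\pi_y:\Omega^p\otimes V^*\to\mathcal E_y$ and $\iota_y:\mathcal E_y\to\Omega^p\otimes V^*$. The projection $e=\sum\iota_y\pi_y$ is the standard action of an element of $\cZ$ on which $\chi$ has the value $1$. So it induces the identity on $H^q(X,\Omega^p\otimes V^*)=H^{p,q}(X)\otimes V^*$.

Put $\fp^-=\fg_-\oplus\fg_0$, and for a $\fg$-module $Y$ define
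\[
\cH^q(V^*,Y)=\Hom_{\fp^-}\bigl(V^*\otimes\Lambda^q(\fg/\fp^-),Y\bigr).
\]
Since $J(W)$ is coinduced from $\fg_0$ to $\fp^-$, we have
\begin{equation}\label{Frob}
\cH^q(V^*,J(W))=\Hom_{\fg_0}(W,\Lambda^q\fg_-\otimes V).
\end{equation}
By Frobenius reciprocity, this is also the space of $K$-equivariant maps from $V^*$ to the $(0,q)$-forms on $X$ with values in the bundle with fiber $W^*$. Explicitly, such forms extend equivariantly to the complexification of $X$, which is the open $G^c$-orbit in the product of $X$ and the opposite flag manifold. One then takes Taylor series along the first factor. So this identification is compatible with holomorphic invariant differential operators and with wedge products.

For $x\in\sW^\fp$, let $X_x$ be the closure of the orbit of $o$ under the $x$-conjugate of the opposite Borel subgroup. The big cell has exponential coordinates $t_\al$ of weight $\al\in\Delta(\fp_+)$, in which $X_x$ is given by $t_\al=0$ for $\al\in\Phi_x$. Let $\si_x$ be a closed $K$-invariant form of type $(\ell(x),\ell(x))$ representing the class of $X_x$. Part (2) of the next lemma is a version of a theorem of Kostant \cite{Ko2}.

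\begin{lemma}\label{lem4}
\begin{enumerate}
\item[(1)] We have $\cH^q(V^*,J_y)=0$ for $q\neq\ell(y)$, and every element of $\cH^{\ell(y)}(V^*,J_y)$ has values in $S_y$.
\item[(2)] Let $\ell(x)=\ell(y)$ and $0\neq u\in V^*$. Then $\pi_y(\si_x\otimes u)$ is zero if $x\neq y$, and is not $\bar\partial$-exact if $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vanishing follows from \eqref{Frob} and Kostant's theorem. An element of $\cH^q(V^*,J_y)$ extends to the $\fg$-module induced from $V^*\otimes\Lambda^q(\fg/\fp^-)$, and it factors through the summand with the infinitesimal character of $V^*$. That summand is a term of the BGG resolution for $\fp^-$, so it is generated by lowest weight vectors.

(2) Let $p=\ell(x)$. Since $e$ induces the identity in cohomology, it suffices to treat $x\neq y$. By (1) and irreducibility of $V^*$, we only have to show that the class of $\pi_y(\si_x\otimes u)$ vanishes for one $u\neq0$. Take $u$ of weight $-x\la$.

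The class of $\si_x$ comes from the cycle class in the algebraic local cohomology $H^p_{X_x}(X,\Omega^p)$, which has weight zero. So it suffices to show that $-x\la$ is not a weight of $H^p_{X_x}(X,\mathcal E_y)$. The part of $X_x$ outside the big cell has codimension greater than $p$, so this space embeds in the local cohomology on the big cell. The latter is spanned by the products of vectors in $F(y\cdot\la)^*\subset\Lambda^p\fp_+\otimes V^*$ with the monomials $\prod t_\al^{n_\al}$ in which $n_\al<0$ exactly for $\al\in\Phi_x$. An occurrence of $-x\la$ thus gives an equation
\[
\sum_{\al\in\Delta(\fp_+)}\bigl(n_\al+1_\Psi(\al)\bigr)\al+(x\la-\mu)=0.
\]
Here $\Psi\subset\Delta(\fp_+)$, $\mu$ is a weight of $V$, and $\sum_{\al\in\Psi}\al-\mu$ is a weight of $F(y\cdot\la)^*$. Each term has nonnegative inner product with $x\rho$, so all these products vanish. This forces $\Psi=\Phi_x$ and $\mu=x\la$. Hence $-x\cdot\la$ is a weight of $F(y\cdot\la)^*$, and $x=y$ by Kostant's theorem.
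\end{proof}

\subsection{The obstruction}\label{4.4}

Let $w,w'\in\sW^\fp$ with $\ell(w')=\ell(w)+2$. We call a homomorphism $\hat N_{w'}\to\hat N_w$ \emph{negligible} if it is a sum of compositions $\hat N_{w'}\to\hat N_y\to\hat N_w$ with $\ell(y)=\ell(w)+1$, in each of which at least one factor has zero flat limit.

\begin{proposition}\label{prop2}
Let $v$ be as in Lemma~\ref{lem3}, and let $V$ be nontrivial. If $[\si_{w'}]$ occurs in the product $[\si_v][\si_w]$, then the component $(\partial^2)_{w,w'}$ is not negligible.
\end{proposition}

\begin{proof}
The components of $\kappa$ generate $\fc$. So $\fc^*$ is a submodule of the module of jets of sections of $\Omega^2\otimes\fg$. The vector from Lemma~\ref{lem3} has the infinitesimal character of $\fg$, so it is the lowest weight vector of the summand $\iota_v(J_v)$ formed for the adjoint representation. Hence $\iota_v(S_v)\subset\fc^*$. By Lemma~\ref{lem4}, the map $Y\mapsto e(\si_v\otimes Y)$ therefore defines an element $\varphi\in\cH^2(\fg,\fc^*)$.

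Put $p=\ell(w)$, and let $\psi\in\cH^p(V^*,J_w)$ be given by $u\mapsto\pi_w(\si_w\otimes u)$. Using dual bases $Y_a$ and $Y^a$ of $\fg$, define
\[
\Xi\in\cH^{p+2}(V^*,\fc^*\otimes J_w),\qquad\Xi(u)=\sum_a\varphi(Y_a)\wedge\psi(Y^au).
\]
If $A:\hat N_{w'}\to\hat N_w$ has zero flat limit, we can compose $\Xi$ with the transpose $A_1^t:\fc^*\otimes J_w\to J_{w'}$.

Let $\ell(y)=p+1$. By Lemma~\ref{lem4}(1), every homomorphism $J_w\to J_y$ annihilates $\psi$, and every homomorphism $\fc^*\otimes J_w\to J_y$ annihilates $\Xi$. Thus $A_1^t\Xi=0$ for negligible $A$.

Now take $A=(\partial^2)_{w,w'}$. The transpose of $(\delta^2)_1$ is the wedge product of jets, since both maps are equivariant and their values at $o$ agree. By \eqref{dd} and Lemma~\ref{lem4}(2), $A_1^t\Xi$ corresponds to the forms
\[
\pi_{w'}\Bigl(\sum_a e(\si_v\otimes Y_a)\wedge e(\si_w\otimes Y^au)\Bigr).
\]
Omitting the projections $e$ does not change the Dolbeault class. By Lemma~\ref{lem4}(2), this class is the product of $[\pi_{w'}(\si_{w'}\otimes u)]$, the Casimir eigenvalue of $V$, and the coefficient of $[\si_{w'}]$ in $[\si_v][\si_w]$. For $u\neq0$ all three factors are nonzero.
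\end{proof}

\subsection{Squares in the Hasse diagram}\label{4.5}

A \emph{fork} consists of an element $w\in\sW^\fp$ and two distinct simple roots $\al_c,\al_d$ with $w\al_c,w\al_d\in\Delta(\fp_+)$. Let $\sW'$ be generated by $s_c$ and $s_d$. Then $w\sW'\subset\sW^\fp$, and $w$ is the shortest element of this coset. We put
\[
w_1=ws_c,\qquad w_2=ws_d,\qquad w'=ws_cs_d.
\]
The Bruhat interval $[w,w']$ is $\{w,w_1,w_2,w'\}$.

\begin{lemma}\label{lem5}
If $(G,P)$ is not of linear type, then for every $v\in\sW^\fp$ of length two there is a fork such that $[\si_{w'}]$ occurs in $[\si_v][\si_w]$.
\end{lemma}

\begin{proof}
Write $v=s_as_b$, so the node $a$ is crossed. By Chevalley's formula, $[\si_{s_a}][\si_x]$ is the sum of the terms $\langle\omega_a,\beta^\vee\rangle[\si_{s_\beta x}]$ over the $\beta>0$ for which $s_\beta x\in\sW^\fp$ has length $\ell(x)+1$. Here $\omega_a$ is the fundamental weight. So all coefficients are nonnegative, and $[\si_{xs_c}]$ occurs whenever $x\al_c$ is a positive root involving $\al_a$.

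If $b$ is crossed, take $w=1$ and $(c,d)=(a,b)$. Otherwise $b$ is a neighbor of $a$. If $a$ has a second neighbor $b'$, take $w=s_a$ and $(c,d)=(b,b')$. Then $w'=vs_{b'}$, and $v\al_{b'}$ involves $\al_a$, as required.

If $b$ is the only neighbor of $a$, then $[\si_v]$ is a positive multiple of $[\si_{s_a}]^2$. So we need a fork for which both $w\al_c$ and $w_1\al_d$ involve $\al_a$. If $a$ is the only crossed node, any fork will do. One exists at the first length at which $\sW^\fp$ has two elements. Otherwise, let $a=a_1,b=a_2,\dots,a_r$ be a path in the Dynkin diagram ending in another crossed node. Take $w=s_{a_r}\cdots s_{a_3}$ and $(c,d)=(a,b)$. Then $w\al_a=\al_a$, the root $w\al_b$ involves $\al_{a_r}$, and $ws_a\al_b$ involves $\al_a$.
\end{proof}

To each fork we attach a representation. Choose a dominant $\mu\in\mathbb Z\Delta$ with stabilizer $\sW'$. Let $V'$ be the irreducible $\fg$-module of highest weight $3\rho$, and put
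\[
\la=\mu+2\rho,\qquad\nu=w\mu-\rho,\qquad W=F(\nu)\otimes V'.
\]
Here $\nu$ is $\fg_0$-dominant, since all positive roots orthogonal to $w\mu$ lie in $\Delta(\fp_+)$. The weights of $W$ lie in $\mathbb Z\Delta$, so $W$ and its $\fp$-submodules are representations of $P$ via the adjoint group. We use the notation of Section~\ref{4.2} for this $\la\neq0$.

For a weight $\eta$ of $V'$, we have $|w\mu+\eta|\leq|\mu+3\rho|$, with equality exactly for $\eta=3x\rho$ with $x\in w\sW'$. Let $v_x\in V'$ be a vector of this extremal weight. It follows that the components of $W$ with character $\chi$ are the $F(x\cdot\la)$ with $x\in w\sW'$. Each occurs once, as the Cartan product of $F(\nu)$ and $U(\fg_0)v_x$. Put
\[
W^{(x)}=F(\nu)\otimes U(\fp)v_x.
\]
By the description of the Bruhat order in terms of extremal vectors \cite{BGG}, for $x,y\in\sW^\fp$ we have $v_y\in U(\fp)v_x$ if and only if $y\leq x$. So $T_x=N(W^{(x)})_\chi$ has a filtration with factors $N_y$, where $y\in w\sW'$ and $y\leq x$. In particular, $T_{w_1}$ and $T_{w'}/T_{w_2}$ are extensions
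\begin{equation}\label{ext}
0\to N_x\to T\to N_{xs}\to0,\qquad (x,s)=(w,s_c)\ \text{ and }\ (x,s)=(w_1,s_d),
\end{equation}
respectively. Any $z\in\ker\chi$ induces a homomorphism $N_{xs}\to N_x$. We compute it by a standard deformation argument.

\begin{lemma}\label{lem6}
Let $\al$ be the simple root of $s$. The homomorphism $N_{xs}\to N_x$ induced by $z\in\ker\chi$ is nonzero if and only if $df_z|_{\la+\rho}(\al)\neq0$.
\end{lemma}

\begin{proof}
We first show that \eqref{ext} does not split. The module $N(W)_\chi$ is the translation of $N(\nu)$ out of the walls of $s_c$ and $s_d$. This functor factors through the translation $\mathsf T$ out of the wall of $s$. Indeed, projective functors are determined by their action on the Grothendieck group \cite{BG}. So $N(W)_\chi$ is filtered by modules $\mathsf TN'$, one for each coset in $w\sW'/\{1,s\}$, in increasing Bruhat order. Since $\Hom(N_y,N_{y'})=0$ unless $y\geq y'$, there is only one submodule whose factors are indexed by a given Bruhat-lower subset of $w\sW'$ and whose quotient has the remaining factors. Hence $T\cong\mathsf TN'$ for one of these $N'$. Since $xs>x$, translation onto the wall of $s$ kills $L_x$. By adjunction $\Hom(T,L_x)=0$, so \eqref{ext} does not split.

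Let $\epsilon$ be the character of $\fp$ dual to $E$, and twist the inducing representation by $t\epsilon$ for small $t$. Spectral projections give a holomorphic family of extensions $T(t)$, in which the submodule has a character $\chi_t$ and the quotient has a character $\chi_t'$. Put $n_t(z)=z-\chi_t(z)$ and $g_t(z)=\chi'_t(z)-\chi_t(z)$. On $T(t)$ we have $n_t(z)n_t(z')=g_t(z')n_t(z)$. By commutativity,
\[
g_t(z_2)\,n_t(z)=g_t(z)\,n_t(z_2).
\]
With $\gamma=x\al\in\Delta(\fp_+)$, the invariance of $f_z$ gives
\[
g_t(z)=-t\langle\epsilon,\gamma^\vee\rangle\,df_z|_{\la+\rho}(\al)+O(t^2).
\]
In particular, $g_t(z_2)$ has a simple zero. So $n_0(z)$ is a fixed nonzero multiple of $df_z|_{\la+\rho}(\al)\,n_0(z_2)$. If $n_0(z_2)$ vanished, then the limit of $n_t(z_2)/g_t(z_2)$ would split \eqref{ext}.
\end{proof}

\subsection{Commutativity implies flatness}\label{4.6}

\begin{theorem}\label{thm3}
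Suppose that $\fg$ is simple and that $(G,P)$ is not of linear type. Then there is a representation $W$ of $P$, completely reducible over $\fg_0$, such that for every regular normal geometry of type $(G,P)$ the following are equivalent.
\begin{enumerate}
\item[(1)] The geometry is locally flat.
\item[(2)] There are pairwise commuting operators $\tilde\cC_z$, $z\in\cZ$, of polynomial type on $\Gamma(W^*M)$, which preserve the sections of all subbundles induced by $P$-submodules, and whose flat limits give the standard action.
\end{enumerate}
\end{theorem}

\begin{proof}
We take the direct sum of the representations attached to the finitely many forks. Clearly (1) implies (2). Suppose that (2) holds and that the geometry is not flat. Choose $v$ by Lemma~\ref{lem3} and a fork by Lemma~\ref{lem5}, and restrict to the corresponding summand $W$.

View the $\tilde\cC_z$ as endomorphisms of $\hat N(W)$. They preserve the modules induced by a composition series of $W$. By \eqref{tri}, they act on the factors by the infinitesimal characters. Let $\hat T_x\subset\hat N(W^{(x)})$ be their joint generalized eigenspace for $\chi$. Then
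\[
\hat T_w\subset\hat T_{w_1}+\hat T_{w_2}\subset\hat T_{w'}
\]
is an invariant filtration with factors $\hat N_w$, $\hat N_{w_1}\oplus\hat N_{w_2}$ and $\hat N_{w'}$. For $z\in\ker\chi$, the endomorphism $\tilde\cC_z$ vanishes on the three factors. So it induces homomorphisms
\[
A_i(z):\hat N_{w_i}\to\hat N_w,\qquad B_i(z):\hat N_{w'}\to\hat N_{w_i}\qquad(i=1,2).
\]
For $z,z'\in\ker\chi$, commutativity gives
\begin{equation}\label{comm}
\sum_{i=1}^2\bigl(A_i(z)B_i(z')-A_i(z')B_i(z)\bigr)=0.
\end{equation}

By Section~\ref{4.2}, there are numbers $a_i(z)$ and $b_i(z)$ such that $A_i(z)-a_i(z)\partial_{w,w_i}$ and $B_i(z)-b_i(z)\partial_{w_i,w'}$ have zero flat limit. Put $m_i=a_i(z)b_i(z')-a_i(z')b_i(z)$. Then \eqref{comm} shows that
\begin{equation}\label{square}
m_1\,\partial_{w,w_1}\partial_{w_1,w'}+m_2\,\partial_{w,w_2}\partial_{w_2,w'}
\end{equation}
is negligible.

Since $\la+\rho$ is regular, the differential of an invariant polynomial at this point can be prescribed. Choose $z$ and $z'$ such that the values of $df_z$ and $df_{z'}$ on $(\al_c,\al_d)$ are $(1,0)$ and $(0,1)$. By Lemma~\ref{lem6}, $m_1=a_1(z)b_1(z')\neq0$. The two compositions in \eqref{square} have nonzero flat limits, which add up to zero because the BGG resolution is a complex. Since \eqref{square} has zero flat limit, $m_1=m_2$.

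For $y\neq w_1,w_2$, one factor of $\partial_{w,y}\partial_{y,w'}$ has zero flat limit. We conclude that $(\partial^2)_{w,w'}$ is negligible, which contradicts Proposition~\ref{prop2}.
\end{proof}

The same proof shows that, even for linear types, the operators $\cC_z$ really have to be corrected. It also shows that the action in Theorem~\ref{thm2} cannot be given by one finite formula for all bundles.

\begin{corollary}\label{cor2}
Let $\fg$ be simple of rank at least two, and consider a regular normal geometry of any type $(G,P)$. For each $z\in\cZ$, let $\hat z\in\cD$ be a $P$-invariant element which reduces to $z$ modulo $I$. If the resulting operators commute on all natural bundles, then the geometry is locally flat. In particular, the operators $\cC_z$ commute on all natural bundles if and only if the geometry is locally flat.
\end{corollary}

\begin{proof}
Since the representations of $P$ separate $U(\fp)$, the $\hat z$ commute in $\cD$. Hence they give commuting endomorphisms of $\cD\otimes_{U(\fb)}W$ which are functorial in the $\fb$-module $W$.

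We apply the arguments of this section with $\fb$ in place of $\fp$, keeping $\cD$ and $\fc$. These arguments concern only $\cD$-modules and the complex flag manifold, so $\fb$ need not be defined over $\mathbb R$. They use the following facts about the geometry. First, endomorphisms of modules induced from irreducible representations are scalars. This still holds, since $E$ has negative eigenvalues on $\cR_+$, and it yields Proposition~\ref{prop1} as before. Second, $\delta$ is defined and $\delta^2$ is the wedge product with $\kappa$. This holds because the twisted exterior derivative on $\cG$ satisfies Cartan's formula along $\fb\subset\fp$, so it descends to the modules $\cD\otimes_{U(\fb)}(\Lambda^p(\fg/\fb)\otimes V)$. Third, we need Lemma~\ref{lem3}, which concerns only $\fc$.

In rank at least two, the Hasse diagram of $\fb$ has at least two elements of length one. So the proof of Theorem~\ref{thm3} applies and shows that $\kappa=0$.
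\end{proof}

\end{document}
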